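# A Chernoff-bound proof of the Finner–Dickhaus–Roters limit for the false discovery rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finner, Dickhaus and Roters computed the limiting false discovery rate of the Benjamini–Hochberg procedure for equicorrelated normal statistics and for jointly studentized statistics. When almost all hypotheses are true and either model tends to independence, this rate tends to $\Phi(-\sqrt{2\log(1/\alpha)})$ instead of the nominal level $\alpha$. We give one short proof for both models. It rests on a Taylor inequality for the logarithm of the normal tail, and shows that the constant comes from the Chernoff bound for the common factor. The proof extends to non-normal factors. We also recover the other theorems of their paper.

## 1. Introduction

### The theorem

The Benjamini–Hochberg procedure [1] at level $\alpha\in(0,1)$ rejects the hypotheses with the $R_n$ smallest of the $p$-values $p_1,\dots,p_n$, where
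$$R_n=\max\{k:p_{(k)}\le \alpha k/n\},\qquad \max\emptyset=0 .$$
Let $V_n$ be the number of true hypotheses rejected, and put
$$\mathrm{FDR}_n=E\frac{V_n}{R_n\vee1},\qquad \mathrm{EER}_n=E\frac{V_n}{n}.$$
As in [4], the first $n_0$ hypotheses are true, the others have $p$-value $0$, and $\zeta_n=n_0/n\to\zeta\in(0,1]$.

Let $X_1,X_2,\dots$ be independent standard normal variables, independent of a common factor $Z$. The null statistics follow one of two models.

* **(N)** $T_i=\sqrt{1-\rho}\,X_i+\sqrt\rho\,Z$, where $Z$ is standard normal and $0<\rho<1$.
* **(S)** $T_i=X_i/S$, where $S>0$ and $\nu S^2\sim\chi^2_\nu$. Here we take $Z=\sqrt{2\nu}\,(1-S)$ and assume, as in [4], that $\alpha\le1/2$.

The null $p$-values are $p_i=1-W(T_i)$, where $W$ is the distribution function of $T_1$. The *independence limit* means $\rho\downarrow0$ in (N) and $\nu\to\infty$ in (S). Write $\bar\Phi=1-\Phi$ and $\varphi=\Phi'$.

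**Theorem 1.** *Let $\zeta=1$. In both models $\mathrm{FDR}_\infty=\lim_n\mathrm{FDR}_n$ exists, and in the independence limit*
$$\mathrm{FDR}_\infty\longrightarrow\bar\Phi\Big(\sqrt{2\log(1/\alpha)}\Big).$$

For $\alpha\le1/2$ this is Theorems 3.3 and 4.3 of Finner, Dickhaus and Roters [4], the "surprising limit behavior" announced in their abstract. At $\alpha=0.05$ the limit is about $0.0072$, whereas exact independence gives $0.05$.

### Previous proofs

The proof in [4] has three stages.

1. It expresses $\mathrm{FDR}_\infty$ through the largest crossing point of the conditional $p$-value distribution function with the line $t/\alpha$. A crossing at zero needs two lemmas and a separate approximation argument.
2. In each model, it studies inflection and tangent points to describe the crossings.
3. It locates the critical tangency asymptotically. In (N) it uses the tangency equation and Mills' ratio. In (S) it uses the asymptotics of the Student density and tail at arguments of order $\nu^{1/4}$, which are proved in a companion paper [5].

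The ingredients of the first stage are now standard. For convergence of the rejection threshold see [6, 3], and for factor models [7, 8, 11]. Sun [11, Theorems 1 and 2] gives short proofs of the leave-one-out identity and of the limit when the limiting threshold is positive.

For normal factors, Lei [8] and Wei [12, §4.1] estimate the ratio of conditional to marginal tails using the bivariate normal density and Mills-ratio expansions. The constant of Theorem 1 appears as a term in Lei's one-sided lower bound. These arguments are specific to the normal model. I know of no proof for (S) other than that of [4, 5].

### What is new

The new step is Lemma 3. A single inequality, (4) below, traps the ratio of marginal to conditional tails between two moment generating functions. It supplies the upper estimate, the lower estimate and the slope at zero, in both models at once. A monotonicity argument replaces the study of tangencies.

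As a result, the proof of Theorem 1 uses no formula for the Student density, no tail expansion, and no inflection or tangent points. Its only inputs are the Glivenko–Cantelli theorem, the central limit theorem for $\chi^2_\nu$, and elementary analysis.

The proof also explains why the two models give the same constant. The limit is the tail probability of the limiting factor at the point where its Chernoff bound [2] equals $\alpha$.

Sections 2–4 contain the complete proof. Section 5 extends it to non-normal factors, and Section 6 derives the remaining theorems of [4]. No result of [4] or [5] is used.

## 2. The limit $n\to\infty$

Given the factor, the null $p$-values are i.i.d., so we treat that case first. Let their distribution function $F$ be continuous, with $F(0)=0$ and a finite right derivative at $0$. Then
$$L(t)=F(t)/t,\qquad L(0)=F'(0),$$
is continuous on $[0,1]$. Put $G=1-\zeta+\zeta F$ and, with $t\in[0,1]$ and $\sup\emptyset=0$, define
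$$\sigma=\sup\{t:\alpha G(t)>t\},\qquad \tau=\max\{t:\alpha G(t)\ge t\}.$$
Then $\sigma\le\tau=\alpha G(\tau)\le\alpha$.

**Proposition 2.** *If $\sigma=\tau$, then $\alpha R_n/n\to\tau$ almost surely, and $\mathrm{FDR}_n\to\alpha\zeta L(\tau)$.*

*Proof.* Let $G_n$ be the empirical distribution function of all $n$ $p$-values. The threshold $\tau_n=\alpha R_n/n$ is the largest $t$ with $\alpha G_n(t)\ge t$, and equality holds there. Almost surely $G_n\to G$ uniformly. So every limit point $t$ of $(\tau_n)$ satisfies $\alpha G(t)=t$, and is at most $\tau$. Also, if $\alpha G(t)>t$, then $\tau_n\ge t$ eventually. Hence $\liminf\tau_n\ge\sigma$, and $\tau_n\to\tau$.

Let $\tau_n'>0$ be the threshold when $p_1$ is replaced by $0$. It is independent of $p_1$, and it tends to $\tau$ by the same argument. The replacement does not change $G_n$ on $[p_1,1]$. Therefore $p_1\le\tau_n$ if and only if $p_1\le\tau_n'$, and in that case $\tau_n=\tau_n'$. By symmetry and bounded convergence,
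$$\mathrm{FDR}_n=n_0\,E\frac{\mathbf 1\{p_1\le\tau_n'\}}{n\tau_n'/\alpha}=\alpha\zeta_n\,E\,L(\tau_n')\longrightarrow\alpha\zeta L(\tau).\qquad\square$$

## 3. The Chernoff bound

We need two elementary facts.

**The normal hazard rate.** Let $h=\varphi/\bar\Phi=-(\log\bar\Phi)'$. Then
$$h(x)>x,\qquad 0<h'(x)<1\qquad(x\in\mathbb R).\tag{1}$$
These classical inequalities [10] follow from $h(x)=E(X_1\mid X_1>x)$ and
$$h'(x)=h(x)\,(h(x)-x)=1-\operatorname{Var}(X_1\mid X_1>x).$$

**The factor.** In the independence limit,
$$Z\Rightarrow N(0,1),\qquad\text{and}\qquad Ee^{rZ}\le1+e^{2r^2}\quad(r>0).\tag{2}$$
This is clear in (N). In (S) we have $Z=2Q/(1+S)$, where $Q=\sqrt{\nu/2}\,(1-S^2)\Rightarrow N(0,1)$ and $S\to1$ in probability. Moreover $Z\le2\max(Q,0)$, and
$$Ee^{rQ}=e^{r\sqrt{\nu/2}}\big(1+r\sqrt{2/\nu}\big)^{-\nu/2}\le e^{r^2/2},$$
because $x-\log(1+x)\le x^2/2$ for $x\ge0$.

The factor has a positive density on its range $\mathcal Z$, which is $\mathbb R$ in (N) and $(-\infty,\sqrt{2\nu})$ in (S). Fix $z\in\mathcal Z$, and define $u=u(t)$ by $P(T_1\ge u)=t$. The conditional distribution function of a null $p$-value is $F(t\mid z)=P(T_1\ge u\mid Z=z)$. In both models
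$$F(t\mid z+y)=\bar\Phi(w-by),\tag{3}$$
where $w=w(t)$ and $b=b(t)$ are given by
$$\text{(N)}\quad w=\frac{u-\sqrt\rho\,z}{\sqrt{1-\rho}},\quad b=\sqrt{\frac{\rho}{1-\rho}};\qquad\quad\text{(S)}\quad w=u\Big(1-\frac z{\sqrt{2\nu}}\Big),\quad b=\frac u{\sqrt{2\nu}}.$$

**Lemma 3.**

(a) *For fixed $\rho$ or $\nu$ and every $z\in\mathcal Z$, $F(t\mid z)/t\to0$ as $t\downarrow0$.*

(b) *For fixed $z>0$, in the independence limit,*
$$m(z):=\inf_{0<t\le\alpha}\frac{t}{F(t\mid z)}\longrightarrow e^{-z^2/2}.$$

*Proof.* For $0<t\le\alpha$ we have $0\le b\le\varepsilon h(w)$, with $\varepsilon$ independent of $t$:

* In (N), take $\varepsilon=b/h(w(\alpha))$, since $w\ge w(\alpha)$ and $h$ is increasing.
* In (S), take $\varepsilon=1/(\sqrt{2\nu}-z)$, since $u\ge0$ and $b=\varepsilon w\le\varepsilon h(w)$.

Put $\lambda=\lambda(t)=b\,h(w)$, so that $b^2\le\varepsilon\lambda$. By (1) and Taylor's theorem,
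$$\lambda\Big(y-\frac{\varepsilon y^2}2\Big)\ \le\ \lambda y-\frac{b^2y^2}2\ \le\ \log\frac{\bar\Phi(w-by)}{\bar\Phi(w)}\ \le\ \lambda y .$$
Substitute $Y=Z-z$ for $y$, exponentiate and take expectations. By (3), $E\bar\Phi(w-bY)=EF(t\mid Z)=t$ and $\bar\Phi(w)=F(t\mid z)$. Hence
$$\boxed{\,K_\varepsilon(\lambda(t))\le\frac t{F(t\mid z)}\le K_0(\lambda(t)),\qquad K_\varepsilon(r):=E\,e^{r(Y-\varepsilon Y^2/2)}.\,}\tag{4}$$
Note that $\lambda(t)$ is continuous and tends to $\infty$ as $t\downarrow0$.

(a) The variable $Y-\varepsilon Y^2/2$ is positive with positive probability. So $K_\varepsilon(r)\to\infty$ as $r\to\infty$, and the left inequality in (4) proves (a).

(b) In the independence limit $T_1\Rightarrow N(0,1)$, so $u(\alpha)$ converges. Hence $\varepsilon\to0$ and $\lambda(\alpha)\to0$. For fixed $r>0$, the variables $e^{r(Y-\varepsilon Y^2/2)}\le e^{rY}$ are bounded in $L^2$ by (2). Convergence in distribution therefore gives
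$$K_0(r),\ K_\varepsilon(r)\longrightarrow e^{r^2/2-rz}.$$
The limit function has its unique minimum $e^{-z^2/2}$ at $r=z$.

Eventually $\lambda(t)=z$ for some $t\in(0,\alpha]$. So (4) gives $m(z)\le K_0(z)\to e^{-z^2/2}$.

In the other direction, (4) gives $m(z)\ge\inf_{r\ge0}K_\varepsilon(r)$. The function $K_\varepsilon$ is convex, and is eventually smaller at $z$ than at $z/2$ and $2z$. Its infimum is then attained in $[z/2,2z]$. Pointwise convergence of finite convex functions on an open interval is uniform on compact subintervals [9, Theorem 10.8]. So this infimum also tends to $e^{-z^2/2}$. $\square$

## 4. Proof of Theorem 1

Let $\sigma(z)$ and $\tau(z)$ be the quantities of Section 2 for $F(\cdot\mid z)$. By (3), $F(\alpha\mid z)<1$, so $\tau(z)<\alpha$. Also $F(t\mid z)$ is strictly increasing in $z$ for $0<t<\alpha$. Applying this at $t=\tau(z)$, when that is positive, gives
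$$\tau(z)\le\sigma(z')\qquad(z<z').$$
Thus $\tau$ is nondecreasing, and the open intervals $(\sigma(z),\tau(z))$ are disjoint. Only countably many of them can be nonempty. So, for any value of $\zeta$,
$$\sigma(Z)=\tau(Z)\quad\text{almost surely}.\tag{5}$$

Now let $\zeta=1$ and apply Proposition 2 conditionally on $Z$. The limit $\alpha L(\tau)$ equals $1$ if $\tau>0$, because $\alpha F(\tau)=\tau$. It equals $0$ if $\tau=0$, by Lemma 3(a). By bounded convergence, $\mathrm{FDR}_\infty$ exists and
$$\mathrm{FDR}_\infty=P(\tau(Z)>0).$$

Put $z_\alpha=\sqrt{2\log(1/\alpha)}$ and take $0<z_1<z_\alpha<z_2$. By Lemma 3(b), eventually $m(z_1)>\alpha>m(z_2)$. Then $\tau(z_1)=0<\tau(z_2)$, and hence
$$P(Z\ge z_2)\le\mathrm{FDR}_\infty\le P(Z>z_1).$$
By (2), these bounds tend to $\bar\Phi(z_2)$ and $\bar\Phi(z_1)$. Let $z_1,z_2\to z_\alpha$. $\blacksquare$

## 5. Non-normal factors

Normality of the limiting factor was used only to evaluate its Chernoff bound.

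**Theorem 4.** *Let $T_i=X_i+bZ$ with $b>0$. Suppose that $Z$ has mean zero and a positive density on $\mathbb R$, and that $Ee^{rZ}<\infty$ for all $r>0$. Put*
$$C(z)=\inf_{r\ge0}Ee^{r(Z-z)}.$$
*For each $\alpha\in(0,1)$ there is a unique $z_\alpha>0$ with $C(z_\alpha)=\alpha$. If $\zeta=1$, then $\mathrm{FDR}_\infty$ exists and tends to $P(Z>z_\alpha)$ as $b\downarrow0$.*

*Proof.* For $z>0$, the function $K_0(r)=Ee^{r(Z-z)}$ is strictly convex, has right derivative $-z$ at $0$, and tends to infinity. So it has a unique minimizer $r_z>0$. It follows that $C$ is strictly decreasing on $(0,\infty)$. The function $-\log C$ is finite and convex on $\mathbb R$, hence continuous. Since $C(0)=1$ and $C(z)\le e^{-z}Ee^Z\to0$, the point $z_\alpha$ exists and is unique.

Formula (3) holds with $w=u-bz$. Inequality (4) and Lemma 3(a) then follow as in (N), with $\varepsilon=b/h(w(\alpha))$. As $b\downarrow0$, we again have $\varepsilon\to0$ and $\lambda(\alpha)\to0$, and $K_\varepsilon\to K_0$ pointwise by dominated convergence. The proof of Lemma 3(b), with $r_z$ in place of the minimizer $r=z$, gives $m(z)\to C(z)$. Section 4 now applies, with $P(Z>\cdot)$ in place of $\bar\Phi$. $\square$

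## 6. The other theorems of Finner, Dickhaus and Roters

Theorem 1 does not depend on this section. Our factor is oriented oppositely to the disturbance variable of [4], so that larger values give more rejections. Put $\underline t=\alpha(1-\zeta)$.

### The general model (Theorems 2.1–2.4 of [4])

In the general model of [4], the null $p$-values are conditionally i.i.d., with $F(\cdot\mid z)$ as in Section 2. The point $\tau(z)$ is called a *largest crossing point* if $\alpha G(t\mid z)-t$ changes sign there, or if $\tau(z)=0$. This is assumed in [4] for almost every $z$, and it implies $\sigma(z)=\tau(z)$.

All false hypotheses are rejected, so $V_n=R_n-(n-n_0)$. For every such $z$, Proposition 2 gives, almost surely given $Z=z$,
$$\frac{V_n}n\to\frac{\tau(z)-\underline t}{\alpha},\qquad\text{and, if }\tau(z)>0,\qquad\frac{V_n}{R_n\vee1}\to1-\frac{\underline t}{\tau(z)}.\tag{6}$$
For $\zeta<1$ this is Theorem 2.1.

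If $\zeta=1$ and $\tau(z)=0$, then by (6) and Proposition 2 the conditional EER tends to $0$ and the conditional FDR tends to $\alpha F'(0\mid z)$. This is Theorem 2.3. Integrating over $Z$ gives, for $\zeta=1$,
$$\mathrm{EER}_\infty=E\tau(Z)/\alpha,\qquad \mathrm{FDR}_\infty=P(\tau(Z)>0)+\alpha E\big[F'(0\mid Z);\ \tau(Z)=0\big].$$
This is Theorem 2.4.

Finally, suppose that $F(t\mid z)$ is strictly increasing in $z$ for $t\in(\underline t,\alpha)$, and let $t=\tau(z_0)$ lie in that interval. For $z>z_0$ we have $\alpha G(t\mid z)>t$, so $\tau(z)>t$. For $z\le z_0$, monotonicity gives $\tau(z)\le t$. Thus $P(\tau(Z)>t)=P(Z>z_0)$. For $\zeta<1$, both limits in (6) are strictly increasing functions of $\tau$. This gives their distribution functions, and bounded convergence identifies their means with $\mathrm{EER}_\infty$ and $\mathrm{FDR}_\infty$. This is Theorem 2.2.

### The explicit formulas (Theorems 3.1, 3.2, 4.1 and 4.2 of [4])

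Put $\bar t=\alpha$ in (N) and $\bar t=\alpha(1-\zeta/2)$ in (S). Then $\underline t\le\tau(z)<\bar t$; in (S) this uses $F(t\mid z)<1/2$ for $t<1/2$. For $\underline t<t<\bar t$, the inequality $\alpha G(t\mid z)\ge t$ is equivalent to $z\ge\beta(t)$, where
$$\beta(t)=\frac{u-\sqrt{1-\rho}\,v}{\sqrt\rho}\ \text{ in (N)},\qquad \beta(t)=\sqrt{2\nu}\Big(1-\frac vu\Big)\ \text{ in (S)},\qquad v=\Phi^{-1}\Big(\frac{1-t/\alpha}\zeta\Big).$$
Since $Z$ has no atoms, for $\underline t\le t<\bar t$,
$$H(t):=P(\tau(Z)>t)=P\Big(Z>\inf_{t<t'<\bar t}\beta(t')\Big).$$
By (5), (6) and Section 4,
$$\mathrm{EER}_\infty=\frac1\alpha\int_{\underline t}^{\bar t}H(t)\,dt,\qquad
\mathrm{FDR}_\infty=\begin{cases}\displaystyle\int_{\underline t}^{\bar t}\frac{\underline t}{t^2}\,H(t)\,dt,&\zeta<1,\\[2mm] H(0),&\zeta=1.\end{cases}\tag{7}$$

To put (7) in the two-interval form of [4], we need the shape of $\beta$. Only this step uses the Student density.

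**Claim.** *The function $\beta$ is strictly increasing to the right of any local minimum. In particular, it has at most one local minimum.*

*Proof.* The derivative $\partial_tF(t\mid z)$ is the ratio of the conditional to the marginal density of $T_1$ at $u(t)$. Taking its logarithmic derivative shows that $-\partial_t^2F$ has the sign of
$$\Delta(t,z)=z-\sqrt\rho\,u\ \text{ in (N)},\qquad \Delta(t,z)=\frac{\nu+1}{\nu+u^2}-\Big(1-\frac z{\sqrt{2\nu}}\Big)^2\ \text{ in (S)}.$$
In both cases $\Delta$ is strictly increasing in each argument. Differentiate $\alpha G(t\mid\beta(t))=t$ twice. Where $\beta'=0$, this gives $\beta''\,\partial_zF=-\partial_t^2F$. Since $\partial_zF>0$, $\beta''$ has the sign of $\Delta(t,\beta(t))$ at such points.

At a local minimum $t_2$ we therefore have $\Delta(t_2,\beta(t_2))\ge0$. If $\beta$ were not strictly increasing after $t_2$, it would have a local maximum $t_3>t_2$ with $\beta(t_3)\ge\beta(t_2)$. But then $\Delta(t_3,\beta(t_3))>0$, so $\beta''(t_3)>0$, a contradiction. $\square$

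As $t\uparrow\bar t$, $\beta(t)\to\sup\mathcal Z$. As $t\downarrow\underline t$, $\beta(t)\to-\infty$ if $\zeta<1$, while $\beta(t)\to\sup\mathcal Z$ if $\zeta=1$, by Lemma 3(a). The Claim leaves three cases.

* $\zeta=1$. Then $\beta$ falls to a minimum at $t_2$ and then rises. Put $t_1=0$.
* $\zeta<1$, and $\beta$ rises, falls to a local minimum at $t_2$, and rises again. Let $t_1<t_2$ be the point with $\beta(t_1)=\beta(t_2)$.
* $\zeta<1$, and $\beta$ is strictly increasing. Take any $t_1=t_2$ in $(\underline t,\bar t)$.

The sets of largest crossing points are, respectively, $\{0\}\cup(t_2,\bar t)$, $(\underline t,t_1)\cup(t_2,\bar t)$ and $(\underline t,\bar t)$. In each case $H(t)=P(Z>\beta(t_2))$ on $[t_1,t_2]$, and $H(t)=P(Z>\beta(t))$ on the rest of $(\underline t,\bar t)$.

Split the integrals in (7) at $t_1$ and $t_2$. Use $t/\alpha$ as the variable of integration in the first, and $1-\underline t/t$ in the second. The results are the formulas of Theorems 3.1, 3.2, 4.1 and 4.2 of [4].
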